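\documentclass[11pt,fleqn]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{fact}[theorem]{\bf Fact}
\newcommand{\Ex}{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}
\title{{\Large The exact codegree threshold for monochromatic Hamiltonian Berge-cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Omidi, a large complete $r$-uniform hypergraph whose edges are colored with $r-1$ colors has a monochromatic Hamiltonian Berge-cycle. We determine the least minimum codegree that gives the same conclusion for an arbitrary $r$-uniform hypergraph on $n$ vertices. It is $\max\{r,\lceil n/2\rceil-r+2\}$ for $r\geq4$ and $\lfloor 2n/3\rfloor-1$ for $r=3$, provided that $n\geq 2r-1$ (which is necessary) and that $n$ exceeds an absolute constant. In the same range we find the threshold for every smaller number of colors.

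\noindent{\small Keywords: Hamiltonian Berge-cycle, Edge-colored hypergraph, Minimum codegree.}\\
{\small AMS subject classification: 05C65, 05C45, 05D10.}
\end{abstract}

\section{\normalsize Introduction}

A {\it Hamiltonian Berge-cycle} in a hypergraph on $n$ vertices consists of a cyclic ordering $v_1,\ldots,v_n$ of the vertices and $n$ distinct edges $e_1,\ldots,e_n$ with $v_i,v_{i+1}\in e_i$, where $v_{n+1}=v_1$. The {\it minimum codegree} $\delta(H)$ of an $r$-uniform hypergraph $H$ is the largest integer $d$ such that each set of $r-1$ vertices lies in at least $d$ edges. For the complete $r$-uniform hypergraph we have $\delta(K_n^r)=n-r+1$.

Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp \cite{GLSS} conjectured that, for $n$ large in terms of $r$, some color class of any $(r-1)$-edge coloring of $K_n^r$ has a Hamiltonian Berge-cycle, and they settled the case $r=3$. Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS} obtained an asymptotic version. Maherani and Omidi \cite{MO} proved the case $r=4$, and also the version with $r-2$ colors for $n\geq r^2-3r+4$. The conjecture was finally confirmed by Omidi.

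\begin{theorem}{\rm\cite{Omidi}}\label{old}
If $r\geq4$ and $n>6r\binom{4r}{r-1}$, then each coloring of the edges of $K_n^r$ with $r-1$ colors has a monochromatic Hamiltonian Berge-cycle.
\end{theorem}

For $r=2$ there is only one color, and Dirac's theorem \cite{Dirac} allows us to replace $K_n$ by any graph of minimum degree at least $n/2$. We study the corresponding question for $r\geq 3$. Replacing a complete host by one of large minimum degree in Ramsey problems was advocated by Schelp \cite{Schelp}, and Bal and DeBiasio \cite{BD} did this for monochromatic components of hypergraphs. For uncolored hypergraphs, sharp vertex degree conditions for Hamiltonian Berge-cycles are given in \cite{KLM,Salia}. Lu and Wang \cite{LW} showed that, without colors and for $n$ large in terms of $r$, it is enough that each pair of vertices lies in an edge.

Let $\theta_c(n,r)$ be the least integer $d\leq n-r+1$ such that every $c$-edge coloring of every $n$-vertex $r$-uniform hypergraph $H$ with $\delta(H)\geq d$ has a monochromatic Hamiltonian Berge-cycle. Theorem \ref{old} says that $\theta_{r-1}(n,r)$ exists for large $n$. Our main result gives its value.

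\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that for all $r\geq3$ and $n\geq\max\{n_0,2r-1\}$,
\[
\theta_{r-1}(n,r)=\begin{cases}\lfloor 2n/3\rfloor-1&\text{if }r=3,\\[2pt]
\max\{r,\lceil n/2\rceil-r+2\}&\text{if }r\geq4.\end{cases}
\]
\end{theorem}

For $r=2$ the second formula is Dirac's bound, so $r=3$ is the only exceptional uniformity. With fewer colors the threshold drops to a constant.

\begin{theorem}\label{fewer}
There is an absolute constant $n_0$ such that for all $1\leq c\leq r-2$ and $n\geq\max\{n_0,2r-1\}$,
\[
\theta_c(n,r)=\begin{cases}2&\text{if }c=r-2\text{ and }n\leq 3r-6,\\ 1&\text{otherwise.}\end{cases}
\]
\end{theorem}

The number $\theta_c(n,r)$ does not exist if $c\geq r$, or if $c=r-1$ and $n\leq 2r-2$; see construction (i) in Section 4. Since $n_0$ does not depend on $r$, Theorem \ref{main} leaves only finitely many pairs $(n,r)$ undecided. We have not computed $n_0$, and we do not know whether the formula holds for these pairs. For $r\geq4$ and all $n$ we show that $\delta(H)\geq n/2+2(r-1)^2$ is sufficient (Remark \ref{explicit}), which already covers the whole range of Theorem \ref{old}.

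\section{\normalsize Basic definitions and some preliminaries}

All hypergraphs have a vertex set $V$ of size $n>r\geq3$ and are identified with their edge sets. A {\it ridge} is a set of $r-1$ vertices. We write $S+x$ for $S\cup\{x\}$ and put
\[
h=\lfloor (n-1)/2\rfloor=\lceil n/2\rceil-1 .
\]
Asymptotic notation refers to a sequence of hypergraphs with $n\to\infty$, along which $r$ may vary.

In this section $F$ is an $r$-uniform hypergraph with no Hamiltonian Berge-cycle. Two distinct vertices are {\it adjacent} if they lie in a common edge of $F$. Let $K$ be a maximal set of pairs of vertices such that $F\cup K$ still has no Hamiltonian Berge-cycle. A vertex is {\it universal} if all pairs containing it belong to $K$. By a {\it path} we always mean a sequence
\[
P=w_1,e_1,w_2,\ldots,e_{n-1},w_n
\]
of all $n$ vertices and of distinct edges $e_j\in F\cup K$ with $w_j,w_{j+1}\in e_j$. Some pair is missing from $K$, and by maximality every missing pair is the pair of ends of a path.

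An edge of $F$ is {\it free} for $P$ if it is not one of the $e_j$. No free edge contains both ends of $P$. For an end $u$ of $P$, let $N^0_P(u)$ be the set of vertices other than $u$ that lie in a free edge with $u$. Let $N_P(u)$ be $N^0_P(u)$ together with the vertex next to $u$ on $P$.

An index $1\leq j\leq n-1$ is a {\it pivot} of $P$ if $w_1\in e_j$ or $w_{j+1}\in N^0_P(w_1)$. In particular $1$ is a pivot. Each pivot gives the {\it rotated} path
\[
P^j=w_j,e_{j-1},\ldots,w_1,f,w_{j+1},\ldots,w_n ,
\]
where $f=e_j$ if $w_1\in e_j$, and otherwise $f$ is a free edge containing $w_1$ and $w_{j+1}$. These are P\'osa's rotations \cite{Posa}, in the form used for Berge-paths by Salia \cite{Salia}. If $j$ is a pivot, then $w_j\notin N^0_P(w_n)$, because a free edge containing $w_j$ and $w_n$ would differ from $f$ and would close $P^j$ to a cycle. Also, each $j$ with $w_{j+1}\in N_P(w_1)$ is a pivot different from $n-1$. Hence
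\begin{equation}\label{ore}
\#\{\text{pivots of }P\}+|N_P(w_n)|\leq n,\qquad |N_P(w_1)|+|N_P(w_n)|\leq n-1 .
\end{equation}

Choose a path $P_0$, with last vertex $v$, for which $D=|N_{P_0}(v)|$ is as large as possible. Let $F_0$ be the set of edges that contain $v$ and are free for $P_0$. Let $\mathcal P$ be the family of paths that end at $v$, use no edge of $F_0$, and satisfy $|N^0_{P_0}(v)\cup\{w_{n-1}\}|\geq D$. Then $P_0\in\mathcal P$, and $|N_P(v)|=D$ for every $P\in\mathcal P$. Let $L$ be the set of first vertices of the paths in $\mathcal P$.

\begin{fact}\label{closed}
Let $P\in\mathcal P$. If a path $P'$ has the same last two vertices as $P$, and each of its edges is an edge of $P$, belongs to $K$, or meets $L$, then $P'\in\mathcal P$. Moreover, for each pivot $j$ of $P$ we have $P^j\in\mathcal P$, and so $w_j\in L$.
\end{fact}

Indeed, the edges of $F_0$ are free for all paths in $\mathcal P$, so none of them meets $L$. This gives the first statement, and the second for $j<n-1$. If $j=n-1$, then $P^j$ has the same edges as $P$, and its penultimate vertex $w_1$ is not in $N^0_{P_0}(v)$. So again $P^j\in\mathcal P$.

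Let $k$ be the largest number of pivots of a path in $\mathcal P$. Fix $P_*\in\mathcal P$ with $k$ pivots, and let $A$ be the set of first vertices of its $k$ rotated paths. Thus $A\subseteq L$ and $|A|=k\geq1$. For $w\in A$ take the rotated path starting at $w$, and for $w\in L\setminus A$ take any path of $\mathcal P$ starting at $w$. In this path replace $e_j$ by the pair $\{w_j,w_{j+1}\}$ whenever that pair is in $K$, and call the result $P_w$. By Fact \ref{closed}, $P_w\in\mathcal P$. Put $N(w)=N_{P_w}(w)$ and $N[w]=N(w)+w$, and let $E(w)$ be the set of edges of $F$ that contain $w$ and are used by $P_w$.

\begin{lemma}\label{rot}
Let $w\in L$ and let $S$ be a ridge containing $w$.
\begin{itemize}
\item[\rm(a)] We have $|N(w)|\leq\min\{k,h\}$ and $|E(w)|\leq k$. Each edge of $F\setminus E(w)$ containing $w$ lies in $N[w]$.
\item[\rm(b)] We have $|\bigcup_{a\in A}E(a)|\leq\min\{k^2,2n\}$.
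\item[\rm(c)] At most $2(r-1)$ edges of $E(w)$ contain $S$.
\item[\rm(d)] If all vertices of $S\setminus\{w\}$ are universal, then $S$ lies in at most $\max\{1,|N(w)|-r+2\}$ edges of $F$.
\item[\rm(e)] Each vertex $y$ that is not universal is an end of a path $Q$ with $|N_Q(y)|\leq n-k$.
\item[\rm(f)] The vertex $w$ is adjacent to at least $|E(w)|-1$ vertices of $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $P_w=w_1,e_1,\ldots,w_n$. Distinct vertices of $N(w)$ give distinct pivots, and so do distinct edges of $E(w)$. By \eqref{ore} and the choice of $D$, we have $|N(w)|\leq\min\{D,n-1-D\}\leq h$. This proves (a). For $a\in A$, the path $P_a$ uses at most one edge of $F$ not used by $P_*$, which gives (b). If $e_j\in F$ contains $S$, then $w_j\in S$ or $w_{j+1}\in S$, which gives (c).

For such an edge $e_j$ we have $\{w_j,w_{j+1}\}\notin K$, so neither of these two vertices is universal. Under the hypothesis of (d), this forces $j=1$ and $e_1=S+w_2$. Thus, if no free edge contains $S$, then at most one edge of $F$ does. Otherwise $S\subseteq N[w]$, and all edges of $F$ containing $S$ lie in $N[w]$. This proves (d).

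Applying \eqref{ore} to $P_*$ gives $D\leq n-k$, and (e) follows. Finally, each $e_j\in E(w)$ with $j\geq2$ contains the vertex $w_j\in L\setminus\{w\}$, which proves (f).
\end{proof}

The next lemma is needed only in the last case of the proof of Theorem \ref{main}.

\begin{lemma}\label{ext}
Suppose that $r=O(1)$ and $k\geq n/2-o(n)$. Suppose also that there is a set $B\subseteq V\setminus L$ with $|B|\geq n/2-o(n)$ such that $b\in N(a)$ for all but $o(n^2)$ pairs $(a,b)\in A\times B$. Let $T$ be the set of vertices adjacent to at least $n/10$ vertices of $L$. Then $|L\setminus T|\geq|T|$ for large $n$.
\end{lemma}

\begin{proof}
Each of $A$, $L$ and $B$ has $n/2+o(n)$ vertices. At most one vertex of $N(a)$ is not adjacent to $a$, so all but $o(n^2)$ pairs between $L$ and $B$ are adjacent. Since $|N(a)|\leq h$, we have $\sum_{a\in A}|N(a)\cap L|=o(n^2)$. By Lemma \ref{rot}(a) and (b), only $o(n^2)$ pairs inside $L$ are adjacent.

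Fix $u\in A$ with $|B\setminus N(u)|=o(n)$, and let $P=P_u$. Each vertex of $B\cap N(u)$ is preceded on $P$ by a vertex of $L$, and these disjoint pairs cover all but $o(n)$ vertices. Hence $P$ is {\it alternating}, by which we mean that all but $o(n)$ of its consecutive pairs have one vertex in $L$ and one in $B$. The paths used below differ from $P$ in $O(1)$ consecutive pairs, so all estimates are uniform. We first prove the following statement.

\medskip\noindent
$(*)$ {\it Let $Q\in\mathcal P$ be alternating and let $t\in T$. Let $X$ be a set of $o(n)$ vertices containing $t$, the first vertex of $Q$ and its last two vertices. Then there are a path $Q'\in\mathcal P$, a vertex $a\in L\setminus X$ and an edge $g\supseteq\{t,a\}$ free for $Q'$, such that both vertices next to $a$ on $Q'$ are in $B\setminus X$. Moreover, $Q'$ arises from $Q$ by replacing at most two consecutive pairs and their edges, the new edges meet $L\setminus X$, and the first vertex and the predecessor of $t$ (if any) are unchanged.}

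\medskip
Write $Q=w_1,e_1,\ldots,w_n$. Add to $X$ both vertices of each consecutive pair that does not join $L$ to $B$. Call a pair of indices $p,q$ {\it suitable} if $|p-q|\geq2$, the vertices $w_p,w_{p+1},w_q,w_{q+1}$ are outside $X$ and on the same side of $t$, and exactly one of $w_p,w_q$ is in $L$. If two distinct free edges contain $\{w_p,w_q\}$ and $\{w_{p+1},w_{q+1}\}$ respectively, we can substitute them for $e_p$ and $e_q$, reversing the section in between. We call this a {\it switch at $p$}. Its result is in $\mathcal P$ by Fact \ref{closed}.

The edges of $Q$ cover $O(n)$ pairs, so all but $o(n^2)$ pairs between $L$ and $B$ lie in free edges. An edge containing all of $w_p,w_{p+1},w_q,w_{q+1}$ makes the two of them that are in $L$ adjacent. Therefore all but $o(n^2)$ suitable pairs admit a switch. For any small fixed $\eta>0$, all but at most $\eta n+o(n)$ indices belong to at least $\eta n/2-o(n)$ suitable pairs. It follows that there is a switch at $p$ for all but $o(n)$ indices $p$.

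Now choose $a\in L$ adjacent to $t$, such that $a$ is not in $X$, is not next to a vertex of $X$ on $Q$, and lies in no edge $e_p$ for which there is no switch at $p$. This is possible because only $o(n)$ vertices are excluded. Let $g\in F$ contain $t$ and $a$. If $g$ is free, take $Q'=Q$. If $g=e_p$, obtain $Q'$ by a switch at $p$. This proves $(*)$.

\medskip
No alternating path in $\mathcal P$ starts at a vertex $t\in T$. Otherwise, by $(*)$ and Fact \ref{closed}, the predecessor of $a$ on $Q'$ would be in both $B$ and $L$. In particular $u\notin T$.

Let $t\in T$ and let $t^-$ be its predecessor on $P$. Apply $(*)$ to $P$, including in $X$ the sets $B\setminus N^0_P(u)$ and $L\cap N^0_P(u)$. Now write $Q'=w_1,e_1,\ldots,w_n$, with $w_1=u$, $w_j=t^-$, $w_{j+1}=t$ and $w_l=a$. Since $t\in X$, either $l<j$ or $l>j+2$. Put $b=w_{l+1}$ in the first case and $b=w_{l-1}$ in the second. As $b\in B\setminus X$, some edge $f$ that is free for $P$ contains $u$ and $b$. We have $f\cap L\subseteq X$, so $f\neq g$ and $f$ is free for $Q'$. Thus we obtain the path
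\[
\begin{array}{ll}
w_j,w_{j-1},\ldots,w_{l+1},f,w_1,\ldots,w_l,g,w_{j+1},\ldots,w_n&\text{if }l<j,\\[3pt]
w_j,w_{j-1},\ldots,w_1,f,w_{l-1},\ldots,w_{j+1},g,w_l,\ldots,w_n&\text{if }l>j+2.
\end{array}
\]
Here $t\neq v$, since otherwise $e_j$ would close this path to a Hamiltonian Berge-cycle. Also $a\neq v$. So the new path has the same last two vertices as $Q'$, and it is an alternating path in $\mathcal P$ starting at $t^-$. Hence $t\mapsto t^-$ is an injection from $T$ to $L\setminus T$.
\end{proof}

\section{\normalsize Outline of the proof}

The lower bounds come from four constructions. For the upper bounds, suppose that no color class has a Hamiltonian Berge-cycle. We look for a ridge that lies in too few edges. The idea of using a small set of vertices to exclude all colors but one comes from \cite{MO,Omidi}. There a color counts as excluded if the set lies in a bounded number of its edges, the bound depending on $r$. For an exact threshold we need a ridge that avoids these remaining edges too.

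Lemma \ref{rot} gives, for each color $i$, a set $A_i$ of $k_i$ vertices, each of which has at most $\min\{k_i,h\}$ neighbors in color $i$ once a few exceptional edges are ignored. We first show that the sets $A_i$ are pairwise disjoint. With $r-1$ colors, one vertex from each of them therefore forms a ridge, and we choose these vertices at random. If the second largest $k_i$ is $o(n)$, then all chosen vertices but one turn out to be universal in the last color, and Lemma \ref{rot}(d) gives the exact count. Otherwise two of the sets $A_i$ have almost the same size, and each is almost the neighborhood of the other. For $r=3$ this configuration can occur and is responsible for the bound $2n/3$. For $r\geq4$ the vertex chosen for a third color upsets the balance, as we show using Lemma \ref{ext}.

\section{\normalsize The proof}

{\it The lower bounds.} In (i)--(iii) we fix a set $Y=\{y_1,\ldots,y_m\}$. Every $r$-set $e$ not containing $Y$ is an edge, and its color is the least $i$ with $y_i\notin e$. Thus each ridge not containing $Y$ lies in at least $n-r$ edges. It remains to describe the edges containing $Y$.

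\begin{itemize}
\item[(i)] Let $m=r-1$. Take $r-1$ edges containing $Y$, with the distinct colors $1,\ldots,r-1$. For $n\geq 2r-1$ the minimum codegree is $r-1$. Since $y_i$ lies in only one edge of color $i$, no color has a Hamiltonian Berge-cycle. If $n\leq 2r-2$, all $r$-sets containing $Y$ can be given distinct colors in this way. For any $n$ they can all be given a new color $r$, which then has fewer than $n$ edges. This proves the two non-existence statements in Section 1.

\item[(ii)] Let $m=r-2$, and fix $I\subseteq V\setminus Y$ with $|I|=\lfloor n/2\rfloor+1$. Take, in color $r-1$, all $r$-sets that contain $Y$ and have at most one vertex in $I$. The minimum codegree is $\lceil n/2\rceil-r+1$. For $i\leq r-2$ the vertex $y_i$ is isolated in color $i$. Any cyclic ordering of $V$ has two consecutive vertices in $I$, and these lie in no edge of color $r-1$.

\item[(iii)] Let $m=r-2$ and $n\leq 3r-6$. Take $\lceil(n-r+2)/2\rceil\leq r-2$ edges that contain $Y$ and together cover $V$, and give them distinct colors from $1,\ldots,r-2$. The minimum codegree is at least $1$, and $y_i$ lies in at most one edge of color $i$.

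\item[(iv)] Let $r=3$. Partition $V$ into $V_1,V_2,V_3$ with $|V_1|=|V_2|=\lceil n/3\rceil$, and take all triples that miss some part. The minimum codegree is $\lfloor 2n/3\rfloor-2$. A triple gets color $1$ if it misses $V_1$, or if it has one vertex in $V_1$ and two in $V_2$. The others get color $2$. In color $i$, a vertex of $V_i$ is adjacent only to vertices of $V_{3-i}$. As $|V_1|=|V_2|$, a Berge-cycle of color $i$ through all of $V_i$ alternates between $V_1$ and $V_2$, and so misses $V_3$.
\end{itemize}

Together with the empty hypergraph, these give the lower bounds in Theorems \ref{main} and \ref{fewer}.

\bigskip\noindent{\it Preparation for the upper bounds.} Let $H$ be an $r$-uniform hypergraph with $\delta=\delta(H)$, colored with $c\leq r-1$ colors and having no monochromatic Hamiltonian Berge-cycle. By adding unused colors we may assume that $c\geq r-3$. Apply Section 2 to the edges of color $i$, and denote the resulting objects by $L_i$, $A_i$, $k_i$, $N_i$ and $E_i$. Number the colors so that $k_1\leq\cdots\leq k_c$.

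A set $Y$ of vertices {\it represents} a set $I$ of colors if a vertex $y_i\in Y\cap L_i$ has been chosen for each $i\in I$. These vertices need not be distinct, and they are kept when $Y$ is enlarged. A color $i\in I$ is {\it open} at $Y$ if $Y\subseteq N_i[y_i]$, and {\it closed} otherwise. The edges in the sets $E_i(y_i)$ are called {\it exceptional}. Lemma \ref{rot}(a) and (c) give the following.

\begin{fact}\label{basic}
Let $S$ represent all colors.
\begin{itemize}
\item A non-exceptional edge of color $i$ containing $S$ lies in $N_i[y_i]$, so $i$ is open at $S$.
\item There are at most $\sum_i k_i$ exceptional edges. If $S$ is a ridge, then at most $2(r-1)^2$ of them contain $S$.
\item If $S$ is a ridge with at most one open color, then at most $\max\{0,\min\{k_c,h\}-r+2\}$ non-exceptional edges contain $S$.
\item The vertex $y_i$ lies in at most $2^{k_i}+k_i$ edges of color $i$, and in at most one if $k_i=1$.
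\end{itemize}
\end{fact}

\begin{claim}\label{chain}
{\rm(a)} Let $Y$ be a non-empty set of vertices and $J$ a set of colors, with $|Y|+|J|\leq r-1$. Then some set $Y'\supseteq Y$ of size $|Y|+|J|$ represents $J$, with $y_j\in A_j$ for $j\in J$ and with at most one color of $J$ open.

{\rm(b)} If $c\geq3$, then some set of $c$ vertices represents all colors with at most one open color.
\end{claim}

\begin{proof}
(a) We treat the colors of $J$ in increasing order, adding one new vertex to $Y$ for each. Let $j$ be the next color. If no earlier color of $J$ is open, add a vertex so that the new set meets $A_j$. Otherwise exactly one earlier color $i\in J$ is open, and $|Y|\geq2$. If $A_j$ meets $Y$, choose $y_j\in A_j\cap Y$ and add a vertex outside $N_i[y_i]$. If not, then since $|N_i[y_i]\setminus Y|\leq k_i-1<k_j$, we can add a vertex $y_j\in A_j\setminus N_i[y_i]$. In both cases $i$ becomes closed.

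(b) Start with $Y=\{y_1\}$, where $y_1\in A_1$. If $A_2\not\subseteq N_1(y_1)$, then the step above works for $i=1$ and $j=2$, and we continue as in (a). So assume that $A_2\subseteq N_1(y_1)$, which forces $A_2=N_1(y_1)$. If $A_3$ misses $N_1[y_1]$, apply (a) with $J=\{2,\ldots,c\}$; the vertex $y_3$ closes color $1$. Otherwise we can choose $y_2\in A_2$ and $y_3\in A_3\cap\{y_1,y_2\}$. If colors $1$ and $2$ are both open at $\{y_1,y_2\}$, then $|N_1[y_1]\cup N_2[y_2]|\leq2h<n$. So in any case a third vertex can be added after which both are closed. We then continue as in (a).
\end{proof}

\begin{remark}\label{explicit}
{\rm Let $r\geq4$ and $c=r-1$. Claim \ref{chain}(b) and Fact \ref{basic} give $\delta<n/2+2(r-1)^2$, with no assumption that $n$ is large. So a minimum codegree of $n/2+2(r-1)^2$ always forces a monochromatic Hamiltonian Berge-cycle. This applies to $K_n^r$ whenever $n\geq4r^2$.}
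\end{remark}

From now on suppose that the upper bound in Theorem \ref{main} or Theorem \ref{fewer} fails for every choice of $n_0$. Then there is a sequence of counterexamples $H$ with $n\to\infty$ and $n\geq2r-1$, in which $r$ and $c$ may vary. We pass to subsequences whenever convenient. Note that $\delta>n/4$ if $c=r-1$.

\begin{claim}\label{small}
We have $\sum_i k_i\leq6n$. No set of $r-3$ vertices represents all colors with at most three open colors.
\end{claim}

\begin{proof}
Suppose that a vertex $x$ lies in seven of the sets $L_i$, and let it represent these colors. Since $|N_i(x)|\leq(n-1)/2$, for any family of these seven neighborhoods some vertex other than $x$ lies in at most half of them. So three further vertices close all seven colors. Apply Claim \ref{chain}(a) to the other $c-7$ colors, and add one more vertex to close the last open color. We get a set of $c-2$ vertices at which all colors are closed, and it lies in at most $\sum_i k_i\leq n^2$ edges. However, it lies in at least $\frac{\delta}{3}\binom{n-r+3}{2}$ edges if $c=r-1$, and in at least $\frac14\binom{n-r+4}{3}$ edges if $c\leq r-2$. Both numbers are $\Omega(n^3)$, a contradiction. Hence $\sum_i k_i\leq\sum_i|L_i|\leq6n$.

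Now let $Y$ be a set as in the second statement. For each open color $i$ we have $|N_i[y_i]\setminus Y|\leq h+1-|Y|\leq|V\setminus Y|/2$. So at least a quarter of the pairs in $V\setminus Y$ extend $Y$ to a ridge at which all colors are closed. Each of these $\Omega(n^2)$ ridges lies in an exceptional edge, and an edge contains at most three of them. This contradicts $\sum_i k_i\leq6n$.
\end{proof}

Claim \ref{chain}(a), started from a vertex of $A_1$, gives a set of $c$ vertices that represents all colors with at most two open colors. So $c\neq r-3$, and we have $c\in\{r-2,r-1\}$.

\begin{claim}\label{disjoint}
The sets $L_1,\ldots,L_c$ are pairwise disjoint. In particular $\sum_i k_i\leq n$.
\end{claim}

\begin{proof}
Suppose not. Then there is a set $Y\neq\emptyset$ that represents a set $I$ of $|Y|+1$ colors, at most two of them open: a common vertex of two sets $L_i$ is an example. Choose $Y$ and $I$ with $|I|$ maximum, and write $M_i=N_i[y_i]$.

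Let $l\notin I$ be a color and let $y\in A_l$. If $y\in Y$, we could put $y_l=y$ and add a vertex that closes one of the open colors of $I$, if there is one. This would enlarge $I$. So $y\notin Y$, and by maximality three colors are open at $Y+y$ when $y_l=y$. Thus, unless $I$ contains all colors, exactly two colors $p,q\in I$ are open at $Y$, and
\begin{equation}\label{inter}
A_l\subseteq(M_p\cap M_q)\setminus Y\quad\text{for all }l\notin I.
\end{equation}
Apply Claim \ref{chain}(a) to the colors outside $I$. We get a set $Y'$ of $c-1$ vertices that represents all colors with at most three open colors. If $c=r-2$, this contradicts Claim \ref{small}. If $c=2$ and $r=3$, we add a vertex that closes one color, and Fact \ref{basic} gives $\delta\leq n/2+O(1)$, a contradiction.

So let $c=r-1\geq3$. Let $U$ be the union of $Y'$ and the sets $M_i$ of the colors open at $Y'$. We claim that
\[
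|U|\leq2(h+1)-|Y'|\leq n-(r-3).
\]
This is clear if at most two colors are open, since their sets $M_i$ contain $Y'$. Otherwise the open colors are $p$, $q$ and some $l\notin I$. By \eqref{inter} we have $|M_p\cap M_q|\geq k_l+1\geq|M_l|$, and the claim follows from $|U|\leq|M_p|+|M_q|-|M_p\cap M_q|+|M_l|-|Y'|$.

Hence there are at least $r-3\geq1$ ridges $Y'+z$ at which all colors are closed. They lie only in exceptional edges, and an edge contains at most two of them. So $(r-3)\delta/2\leq6n$, which gives $r=O(1)$. Applying Fact \ref{basic} to one of these ridges now gives $\delta=O(1)$, a contradiction.
\end{proof}

A {\it transversal} is a set $S=\{y_1,\ldots,y_c\}$ with $y_i\in A_i$. There are $\Pi=k_1\cdots k_c$ transversals, each of size $c$. Choose $S$ uniformly at random. Let $p_i$ be the probability that $i$ is open at $S$, and let $\xi_i(S)$ be the number of edges of $E_i(y_i)$ that contain $S$. An edge contains at most $2^{r-c}$ transversals, so Lemma \ref{rot}(b) gives
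\begin{equation}\label{xi}
\Ex\,\xi_i\leq 2^{r-c}\min\{k_i^2,2n\}/\Pi ,\qquad\text{where }2^{r-c}\in\{2,4\}.
\end{equation}
For $i\leq c-2$ this is at most $4k_i/(k_{c-1}k_c)$. Therefore
\begin{equation}\label{rare}
\sum_i\Ex\,\xi_i=O(1/n)\qquad\text{if }c\geq2\text{ and }k_{c-1}=\Omega(n).
\end{equation}
We also note that, for each $s\leq c$,
\begin{equation}\label{geom}
\sum_{i<s,\ k_i\geq2}\frac{k_i^2}{k_1\cdots k_s}\leq\sum_{i<s}2^{i+1-s}\leq2 .
\end{equation}

\begin{claim}\label{prob}
We have $\sum_i p_i\leq2$. If $c\geq3$ and $\tau=k_{c-2}/k_{c-1}$, then $\sum_{i\leq c-2}p_i\leq0.3\tau^2$ and $\sum_i p_i\leq2-\tau/5$.
\end{claim}

\begin{proof}
We may assume that $c\geq3$. Let $m=c-i\geq1$. Conditioning on $y_i$ and using the inequality of arithmetic and geometric means, we get
\begin{equation}\label{amgm}
p_i\leq\max_{y\in A_i}\prod_{j>i}\frac{|N_i(y)\cap A_j|}{k_j}\leq\frac{(k_i/m)^m}{k_{i+1}\cdots k_c}.
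\end{equation}
For $m\geq2$ this is at most $\tau^2m^{-m}$, and $\sum_{m\geq2}m^{-m}<0.3$. Next, for each $y\in A_{c-1}$ the set $N_{c-1}(y)$ contains at most half of $A_{c-2}$, or else it contains at most $k_{c-1}-k_{c-2}/2$ vertices of $A_c$. Hence $p_{c-1}\leq1-\tau/2$, and $\sum_i p_i\leq2-\tau/2+0.3\tau^2\leq2-\tau/5$.
\end{proof}

\bigskip\noindent{\it Proof of Theorem \ref{main}:} Here $c=r-1$, so transversals are ridges.

First let $r=3$ and $\delta\geq\lfloor2n/3\rfloor-1$. By Fact \ref{basic}, both colors are open at every transversal. Thus $A_{3-i}\subseteq N_i(y)$ for all $y\in A_i$ and $i=1,2$. It follows that $k_1=k_2=k\leq h$ and that $N_i(y)=A_{3-i}$ for $y\in A_i$. So each non-exceptional edge containing a transversal lies in $A_1\cup A_2$. Hence $\delta\leq2k+O(1)$ and $k=\Omega(n)$. By \eqref{rare} some transversal lies in no exceptional edge, and therefore $\delta\leq2k-2$.

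The set $R=V\setminus(A_1\cup A_2)$ is not empty. By Lemma \ref{rot}(b), at most $4n$ edges meet all of $A_1$, $A_2$ and $R$. Averaging over the pairs in $A_1\times R$ gives
\[
\delta\leq n-k-2+\frac{4n}{k|R|}.
\]
The last term is $O(1)$, so $k\leq n/3+O(1)$. Then $|R|=\Omega(n)$, the last term is less than $1$, and $\delta\leq n-k-2$. Thus $3\delta\leq(2k-2)+2(n-k-2)=2n-6$, a contradiction.

Now let $r\geq4$, so that $\delta\geq r$ and $\delta>h-r+2$.

\begin{claim}\label{large}
We have $k_c=\Omega(n)$.
\end{claim}

\begin{proof}
We use Fact \ref{basic}. If $\Pi=1$, the only transversal lies in at most $r-1<\delta$ edges. If $\Pi=2$, at least $2\delta-1$ edges contain one of the two transversals. At most $r-2$ of them have a color less than $c$, and $O(1)$ have color $c$. Since $\delta\geq r$, this gives $\delta=O(1)$. So $\Pi\geq3$.

By Claim \ref{prob}, the expected number of non-exceptional edges containing $S$ is at most $\sum_ip_ik_i\leq2k_c$. By \eqref{xi}, \eqref{geom} and $\xi_c\leq k_c$, the expected number of exceptional ones is at most $2(r-1)/3+4+k_c$. Hence $\delta\leq2\delta/3+3k_c+4$, and the claim follows.
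\end{proof}

Passing to a subsequence, we are in one of the following two cases.

\bigskip\noindent\textbf{Case 1.} $k_{c-1}=o(n)$.\\
Let $Y=\{y_1,\ldots,y_{c-1}\}$, with $y_i\in A_i$ chosen uniformly and independently, and put $\Pi'=k_1\cdots k_{c-1}$. Let $W$ be the union of the sets $N_i[y_i]$ over the colors $i<c$ that are open at $Y$. As in \eqref{amgm}, for $m\geq1$ the color $c-1-m$ is open at $Y$ with probability at most $m^{-m}$. Hence $\Ex|W|=o(n)$. For $x\in A_c$ put $\xi(x)=\sum_{i<c}\xi_i(Y+x)$. By \eqref{xi} and \eqref{geom},
\[
\Ex\sum_{x\in A_c}\xi(x)\leq\sum_{i<c}\frac{2k_i^2}{\Pi'}\leq\frac{2(r-2)}{\Pi'}+4+2k_{c-1}.
\]
By Markov's inequality, $|W|=o(n)$ with probability $1-o(1)$. So we can fix $Y$ such that
\begin{equation}\label{choice}
|W|=o(n)\quad\text{and}\quad\sum_{x\in A_c}\xi(x)\leq\frac{2r}{\Pi'}+o(n).
\end{equation}

We claim that each $y\in Y$ is universal in color $c$. If not, Lemma \ref{rot}(e) gives a path $Q$ for color $c$, with end $y$ and $|N_Q(y)|\leq n-k_c$. The edges of $Q$ and of the sets $E_i(y_i)$, $i<c$, number at most $2n$, and each contains at most two ridges of the form $Y+z$. So for all but at most $4n/\delta<16$ vertices $z\notin Y\cup W$, the ridge $Y+z$ lies in some other edge. All colors less than $c$ are closed at $Y+z$, so this edge has color $c$ and is free for $Q$. Thus $N_Q(y)$ contains all these vertices $z$, and also $Y\setminus\{y\}$. Then $|N_Q(y)|=n-o(n)$, contrary to Claim \ref{large}.

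Lemma \ref{rot}(d), applied to the ridges $Y+x$, now gives
\begin{equation}\label{last}
\delta\leq\xi(x)+\max\{1,\min\{k_c,h\}-r+2\}\qquad\text{for all }x\in A_c\setminus W.
\end{equation}
In particular $\xi(x)\geq1$ for these $x$. By \eqref{choice} and Claim \ref{large}, one of them has $\xi(x)=O(1)$. So \eqref{last} also gives
\begin{equation}\label{kc}
k_c\geq r+\delta-O(1)\geq r+n/4-O(1).
\end{equation}
If $\Pi'\geq2$, then \eqref{choice} gives $k_c\leq r+o(n)$, contrary to \eqref{kc}. If $\Pi'=1$, then $|N_i[y_i]|\leq2\leq|Y|$ for all $i<c$, so $W\subseteq Y$ and \eqref{last} holds for all $x\in A_c$. In this case $\sum_{x\in A_c}\xi(x)\leq2(r-2)$, and hence $k_c\leq2r-4$. As $\delta\geq r$, \eqref{last} now gives $\xi(x)\geq2$ for all $x\in A_c$. Thus $k_c\leq r-2$, again contrary to \eqref{kc}.

\bigskip\noindent\textbf{Case 2.} $k_{c-1}=\Omega(n)$.\\
By Fact \ref{basic}, a transversal that lies in no exceptional edge has at least two open colors. So \eqref{rare} gives $\sum_ip_i\geq2-O(1/n)$. By Claim \ref{prob} we have $\tau=O(1/n)$, and therefore
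\[
k_{c-2}=O(1),\qquad p_{c-1}\geq1-O(1/n),\qquad p_c\geq1-O(1/n).
\]
If $c-1$ is open at $S$, then $N_{c-1}(y_{c-1})$ contains $y_c$ and the $r-3$ vertices $y_1,\ldots,y_{c-2}$. Hence $p_{c-1}\leq(k_{c-1}-r+3)/k_c$. It follows that $r=O(1)$ and $k_c-k_{c-1}=O(1)$. By Claim \ref{chain}(b) and Fact \ref{basic}, $\delta\leq k_c+O(1)$. So both $k_{c-1}$ and $k_c$ are at least $n/2-O(1)$.

Lemma \ref{ext} therefore applies to color $c-1$ with $B=A_c$, and to color $c$ with $B=A_{c-1}$. Let $T_{c-1}$ and $T_c$ be the corresponding sets $T$. The rest of the argument is symmetric in these two colors, so assume that $|T_{c-1}|\leq|T_c|$.

Fix $Z=\{y_1,\ldots,y_{c-2}\}$ with $y_i\in A_i$. This set is not empty, because $r\geq4$. We claim that there is a vertex $x\in L_c\setminus T_c$ with $Z+x\not\subseteq T_{c-1}$. Since $L_c\neq\emptyset$ and $|L_c\setminus T_c|\geq|T_c|$, the set $L_c\setminus T_c$ is not empty. If $y_1\notin T_{c-1}$, any of its vertices will do. If $y_1\in T_{c-1}$, then $y_1\notin L_c$ gives
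\[
|T_{c-1}\cap L_c|<|T_{c-1}|\leq|T_c|\leq|L_c\setminus T_c|,
\]
so we can choose $x\notin T_{c-1}$.

Consider the edges containing the $(r-2)$-set $Z+x$. Those of colors at most $c-2$ cover $O(1)$ vertices, by Fact \ref{basic}. Those of color $c-1$ cover fewer than $n/10$ vertices of $A_{c-1}$, since some vertex of $Z+x$ is not in $T_{c-1}$. By Lemma \ref{rot}(f) we have $|E_c(x)|\leq n/10+1$, so those in $E_c(x)$ cover at most $n/5+2$ vertices of $A_{c-1}$. Hence there is $w\in A_{c-1}$ such that every edge containing the ridge $Z+x+w$ has color $c$ and is not in $E_c(x)$. All these edges lie in $N_c[x]$. So there are at most $\max\{0,h-r+2\}<\delta$ of them. This contradiction completes the proof of Theorem \ref{main}.\hfill$\Box$

\bigskip\noindent{\it Proof of Theorem \ref{fewer}:} Only the case $c=r-2$ remains. Put $m=n-c>n/2$. The assumptions on $n$ and $\delta$ give $\delta m>2c$. We may assume that $\Pi$ is constant or tends to infinity.

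If $\Pi=1$, the only transversal lies in at most $c$ edges by Fact \ref{basic}, but it lies in at least $\delta m/2>c$ edges. Let $2\leq\Pi=O(1)$, and take two transversals $S$ and $S'$ that differ in one vertex. By Fact \ref{basic}, at most $c+O(1)$ edges contain $S$ or $S'$. An edge contains at most two of the $2(m-1)$ ridges $S+z$ and $S'+z$ with $z\notin S\cup S'$. So $\delta(m-1)\leq c+O(1)\leq\delta m/2+O(1)$, which is impossible.

Finally let $\Pi\to\infty$. Choose a random transversal $S$ and then a uniformly random vertex $z\notin S$. Let $\rho$ be the probability that all colors are closed at $S+z$. Such a ridge lies in an exceptional edge, so $\rho\leq\frac2m\sum_i\Ex\,\xi_i$. By \eqref{xi} and \eqref{geom} we have $\sum_i\Ex\,\xi_i\leq4c/\Pi+8+8n/\Pi$, and hence $\rho=o(1)$.

On the other hand, if $i$ is open at $S$, then it stays open at $S+z$ with probability at most
\[
\frac{\min\{k_i,h\}+1-c}{n-c}\leq\min\Big\{\frac{k_i}{m},\ \frac12-\frac{c-1}{2m}\Big\}.
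\]
Recall that $\sum_ip_i\leq2$. If $c=1$ or $k_{c-1}=o(n)$, it follows that $\rho\geq1/2-o(1)$, a contradiction. Otherwise we may assume that $c\geq2$ and $k_{c-1}=\Omega(n)$. Then $\rho\geq(c-1)/m\geq1/n$, whereas \eqref{rare} gives $\rho=O(1/n^2)$. This completes the proof of Theorem \ref{fewer}.\hfill$\Box$

\end{document}
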